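\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\XR}{\mathcal{X}^{\mathbb{R}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diam}{\operatorname{diam}}
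\newcommand{\nl}{\mbox{ }\newline}

\begin{document}

\title{The Range of Well-Posedness of Self-Consistency Equations in Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru and de Siqueira Pedra constructed Hamiltonian flows on the state space of a unital $C^{\ast}$-algebra by solving a self-consistency equation. Their Hamiltonians depend on finitely many observables and have a Lipschitz derivative. We study the equation for all continuously differentiable Hamiltonians. Trajectories always exist. The flows of polynomial Hamiltonians have a limit at a given Hamiltonian exactly when its trajectories are unique, and this limit is then its only flow. This happens on a dense $G_{\delta}$ set, which contains every Hamiltonian whose derivative satisfies an Osgood condition along unitary orbits. In every non-commutative algebra, Osgood's condition is optimal both for the existence and for the uniqueness of flows: each non-Osgood modulus allows a Hamiltonian without any flow, and another one with a continuum of flows of homeomorphisms. We also prove that all Poissonian derivations are closable, compute their closures, and characterize those that generate a $C_{0}$-group.
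\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\textit{Nous devons donc envisager l'\'etat pr\'esent de l'univers comme l'effet de son \'etat ant\'erieur, et comme la cause de celui qui va suivre.}\smallskip

\hfill Laplace, \textit{Essai philosophique sur les probabilit\'es}, 1814\bigskip

Large quantum systems with mean-field interactions give rise to classical Hamiltonian dynamics. This observation goes back to Hepp and Lieb \cite{HL}. B\'ona turned it into a non-linear extension of quantum mechanics \cite{Bona}, and Duffield and Werner obtained flows on the state space of a $C^{\ast}$-algebra as mean-field limits \cite{DW}. In \cite{BP}, Bru and de Siqueira Pedra built a representation-free framework around a \emph{self-consistency equation}, and in \cite{BP2} they used such equations for lattice fermions.

In this framework the Hamiltonian is a continuously differentiable function $h(t)$ on the state space $E$ of a unital $C^{\ast}$-algebra $\X$. Its derivative $\D h(t;\rho)$ is an observable, and the state is required to evolve under the quantum dynamics that this observable generates. The main result of that paper, \cite[Theorem 4.1]{BP}, says that the equation has exactly one solution among continuous families of homeomorphisms of $E$, provided that
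\begin{equation}
\Vert \D h(t;\rho)-\D h(t;\tilde\rho)\Vert\leq D_{0}\sup_{B\in\mathfrak{B},\,\Vert B\Vert=1}|(\rho-\tilde\rho)(B)|
\label{BPcond}
\end{equation}
for a constant $D_0$ and a \emph{finite-dimensional} space $\mathfrak{B}$ of observables. We call such solutions \emph{flows}. By \cite[Theorem 4.5]{BP}, the derivation $\{h,\cdot\}$ on polynomials is closable under (\ref{BPcond}), and its closure generates the dynamics if $h$ is itself a polynomial.

Condition (\ref{BPcond}) forces $h$ to depend on finitely many expectation values (Remark \ref{rem}), although the equation makes sense without it. One would like to remove it altogether. We show that this is impossible, for existence and for uniqueness alike, and we determine what replaces it.

Several ideas come from differential equations in $\R^{d}$: Peano's existence theorem, Osgood's criterion \cite{Osgood}, and Orlicz's generic uniqueness \cite{Orlicz} (see also \cite{Bernard}). Curves that move back and forth along a vector field were used by Ambrosio and Bernard \cite{AB} to prove uniqueness of signed solutions to the continuity equation for Osgood fields. That result is a dual, finite-dimensional counterpart of the generator property proved here. For generator results on commutative $C^{\ast}$-algebras, see \cite{Robinson,Batty}.

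On the negative side, Colombo and Kumar \cite{CK} recently found, for every non-Osgood modulus, a divergence-free field whose trajectories are non-unique for a set of initial points of positive measure. Liss, Luan and Tan \cite{LLT} reached the same threshold for bounded solutions to the transport equation. To contradict the uniqueness statement of \cite{BP} one needs something different, namely two flows that are \emph{homeomorphisms at all times}. To our knowledge, such an example is new for general non-Osgood moduli, even in the plane. Its building block is the Peano snake of Alberti, Crippa and Mazzucato \cite{ACM}.\bigskip

\noindent\textbf{Main results and structure of the paper.} The algebra $\X$ is never assumed to be separable or to have an approximation property.

\begin{itemize}
\item Theorem \ref{main} treats all $C^{1}$ Hamiltonians. It identifies the exact set to which the solution map extends by continuity from polynomial Hamiltonians. This set is a dense $G_{\delta}$, and the conclusion of \cite[Theorem 4.1]{BP} holds on it. It contains all $h$ satisfying an Osgood condition along unitary orbits.

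\item Theorem \ref{sharp} shows that, in \emph{every} non-commutative algebra and for \emph{every} non-Osgood modulus, flows can fail to exist and can fail to be unique.

\item Theorem \ref{gen} proves that $\{h,\cdot\}$ is closable for every $C^{1}$ function $h$, even on the domain of all $C^{1}$ functions, a point left open in \cite[Section 3.6]{BP}. It gives a necessary and sufficient condition for the closure to be a generator.

\item Theorem \ref{closure} describes the closure of derivations on polynomials by a chain rule. It implies that polynomials are dense in $C^{1}(E;\R)$.
\end{itemize}

\noindent Section \ref{sec2} introduces the Poisson structure and states the closure theorem. Section \ref{sec3} presents the results on the dynamics. The longer proofs are gathered in Section \ref{sec4}, and Section \ref{app} is an appendix on the Peano snake.

\begin{notation}\nl
\emph{(i)} $\X$ is a unital $C^{\ast}$-algebra, $\XR$ is its self-adjoint part, and $\Ad U(A)\doteq UAU^{\ast}$. The state space $E$ carries the weak$^{\ast}$ topology, unless the norm is mentioned.\newline
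\emph{(ii)} A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. It is \emph{Osgood} if $\int_{0}^{1}\mathrm{d}r/\omega(r)=\infty$.
\end{notation}

\section{Poisson Structures and Derivations on the State Space\label{sec2}}

\subsection{Continuously Differentiable Functions}

Following \cite[Sections 3.4--3.5]{BP}, let $\fY=C^{1}(E;\R)$ be the space of all $f\in C(E;\R)$ for which there is $\D f\in C(E;\XR)$ with
\[
\lim_{\lambda\to0^{+}}\lambda^{-1}\big(f((1-\lambda)\rho+\lambda\upsilon)-f(\rho)\big)=\upsilon(\D f(\rho))\ ,\qquad\rho,\upsilon\in E\ .
\]
It is a Banach space for the norm $\Vert f\Vert_{\infty}+\Vert\D f\Vert_{\infty}$. Taking $\upsilon=\rho$ gives $\rho(\D f(\rho))=0$, and integration along a segment gives
\begin{equation}
f(\upsilon)-f(\rho)=\int_{0}^{1}(\upsilon-\rho)\big(\D f((1-\lambda)\rho+\lambda\upsilon)\big)\dd\lambda\ .
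\label{mean}
\end{equation}
For $A\in\XR$ put $\hat A(\rho)\doteq\rho(A)$, so that $\D\hat A(\rho)=A-\rho(A)\mathbf{1}$. These functions generate the real algebra $\fP\subseteq\fY$ of \emph{polynomials}. The Poisson bracket is
\[
\{f,g\}(\rho)\doteq\rho\big(i[\D f(\rho),\D g(\rho)]\big)\ ,\qquad f,g\in\fY\ .
\]
The \emph{Poissonian derivation} of $h\in\fY$ is the operator $\fd^{h}\doteq\{h,\cdot\}$ in $C(E;\R)$ with domain $\fP$. Its complexification is the operator considered in \cite{BP}.

\subsection{Closure of Derivations on Polynomials}

Let $\mathcal{Y}$ be a real Banach space. A linear map $\fd:\fP\to C(E;\mathcal{Y})$ is a \emph{tame derivation} if it obeys Leibniz's rule and $\Vert\fd\hat A\Vert_{\infty}\leq M\Vert A\Vert$ for some $M$ and all $A\in\XR$. We need two examples: $\fd^{h}$, with $\mathcal{Y}=\R$, and $\D$, with $\mathcal{Y}=\XR$.

\begin{definition}[Paths of a derivation]\nl
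Let $\tau:[0,\infty)\to\mathcal{Y}^{\ast}$ be $1$-Lipschitz and $\xi:[0,\infty)\to E$ continuous. A pair $(f,g)\in C(E;\R)\times C(E;\mathcal{Y})$ \emph{obeys the chain rule} along $(\tau,\xi)$ if
\begin{equation}
f(\xi(t))-f(\xi(0))=\int_{0}^{t}\langle\mathrm{d}\tau(\alpha),g(\xi(\alpha))\rangle\ ,\qquad t\geq0\ ,
\label{chain}
\end{equation}
as a Riemann--Stieltjes integral. We call $(\tau,\xi)$ a \emph{$\fd$-path} if all pairs $(\hat A,\fd\hat A)$, $A\in\XR$, obey the chain rule along it.
\end{definition}

\begin{theorem}[Closure of tame derivations]\label{closure}\nl
Let $\fd$ be a tame derivation.\newline
\emph{(i)} A pair $(f,g)$ lies in the uniform closure of the graph of $\fd$ iff it obeys the chain rule along all $\fd$-paths.\newline
\emph{(ii)} This is the case if $f\in\fY$ and $g(\rho)=\big(\fd\widehat{\D f(\rho)}\big)(\rho)$.
\end{theorem}

\begin{proof}
Combine Lemmata \ref{chainlemma} and \ref{approx}.
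\end{proof}

\begin{corollary}[Density of polynomials]\label{dense}\nl
For every unital $C^{\ast}$-algebra, $\fP$ is dense in the Banach space $\fY$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{closure} (ii) to $\fd=\D$, for which $g=\D f$.
\end{proof}

\section{Hamiltonian Flows for Continuously Differentiable Hamiltonians\label{sec3}}

\subsection{Preliminary Definitions}

The Hamiltonians form the Banach space $\fH\doteq C_{b}(\R;\fY)$, in which $\fY$ is the subspace of time-independent ones. Given $h\in\fH$ and $\xi\in C(\R;E)$, define $\ast$-automorphisms $T_{t,s}^{\xi}$ of $\X$ by
\[
\partial_{t}T_{t,s}^{\xi}=T_{t,s}^{\xi}\circ i[\D h(t;\xi(t)),\cdot\,]\ ,\qquad T_{s,s}^{\xi}=\mathrm{id}\ .
\]

\begin{definition}[Trajectories and flows]\nl
A \emph{trajectory} of $h$ through $(s,\rho)\in\R\times E$ is a solution $\xi\in C(\R;E)$ to the self-consistency equation
\[
\xi(t)=\rho\circ T_{t,s}^{\xi}\ ,\qquad t\in\R\ .
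\]
A \emph{flow} of $h$ is a family $(\varpi(s,t))_{s,t\in\R}$ of homeomorphisms of $E$ such that $\varpi(s,t)(\rho)$ is jointly continuous in $(s,t,\rho)$ and, as a function of $t$, is a trajectory through $(s,\rho)$.
\end{definition}

Since $E$ is compact, flows are exactly the solutions in $C(\R^{2};\mathrm{Aut}(E))$ considered in \cite[Theorem 4.1]{BP}. Convergence of flows means convergence of $\varpi(s,t)(\rho)(A)$ for each $A$, uniformly in $\rho$ and locally uniformly in $(s,t)$.

We also allow the Hamiltonian to be slowed down or reversed. For $u$ in the closed unit ball of $L^{\infty}(\R;\R)$, a \emph{$u$-trajectory} of $h$ is a curve $\xi\in C(\R;E)$ with
\begin{equation}
\xi(t)(A)-\xi(s)(A)=\int_{s}^{t}u(\alpha)\,\xi(\alpha)\big(i[\D h(\alpha;\xi(\alpha)),A]\big)\dd\alpha\ ,\qquad s,t\in\R,\ A\in\X\ .
\label{utraj}
\end{equation}
By Lemma \ref{unitary}, the case $u=1$ gives back the trajectories. Let $\fW$ be the set of all $h\in\fH$ with at most one trajectory through each $(s,\rho)$. Let $\fW_{\ast}\subseteq\fW$ be the set of all $h$ with at most one $u$-trajectory through each $(s,\rho)$, for every $u$.

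Finally, $h\in\fH$ is \emph{polynomial} if, on each compact time interval, it is a finite sum $\sum_{j}a_{j}(t)f_{j}$ with continuous $a_{j}$ and $f_{j}\in\fP$. By Corollary \ref{dense} and a partition of unity in time, polynomial Hamiltonians are dense in $\fH$.

\subsection{Self-Consistency Equations}

Our sufficient condition for uniqueness only compares unitarily equivalent states, and its modulus may vary from one orbit to another.

\begin{condition}[Osgood condition along unitary orbits]\label{O}\nl
For all $\rho\in E$ and $T>0$, there is an Osgood modulus $\omega$ such that, for $|t|\leq T$ and all unitaries $U,V\in\X$,
\[
\Vert\D h(t;\rho\circ\Ad U)-\D h(t;\rho\circ\Ad V)\Vert\leq\omega(\Vert U-V\Vert)\ .
\]
\end{condition}

For a modulus $\omega$, let $\fH_{\omega}$ be the set of all $h\in\fH$ such that, for some constant $C$,
\[
\Vert\D h(t;\rho)-\D h(t;\tilde\rho)\Vert\leq C\,\omega(\Vert\rho-\tilde\rho\Vert)\ ,\qquad t\in\R,\ \rho,\tilde\rho\in E\ .
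\]
Because $\Vert\rho\circ\Ad U-\rho\circ\Ad V\Vert\leq2\Vert U-V\Vert$, Condition \ref{O} holds on $\fH_{\omega}$ when $\omega$ is Osgood. It also holds for polynomial Hamiltonians.

\begin{theorem}[Well-posedness of self-consistency equations]\label{main}\nl
Let $\X$ be any unital $C^{\ast}$-algebra and $h\in\fH$.\newline
\emph{(i)} There is a trajectory of $h$ through every $(s,\rho)\in\R\times E$.\newline
\emph{(ii)} Condition \ref{O} implies $h\in\fW_{\ast}\subseteq\fW$.\newline
\emph{(iii)} If $h\in\fW$, then $h$ has exactly one flow $\varpi^{h}$. It preserves the set of pure states and has the cocycle property $\varpi^{h}(r,t)\circ\varpi^{h}(s,r)=\varpi^{h}(s,t)$.\newline
\emph{(iv)} $h\in\fW$ iff $\varpi^{\tilde h}$ has a limit as $\tilde h\to h$ through polynomial Hamiltonians. The limit is then $\varpi^{h}$.\newline
\emph{(v)} $\fW$ and $\fW_{\ast}$ are dense $G_{\delta}$ subsets of $\fH$, and their intersections with $\fY$ are dense $G_{\delta}$ subsets of $\fY$.
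\end{theorem}

\begin{proof}
Assertions (i)--(ii) are Lemma \ref{exist}. Assertions (iii)--(iv) follow from Lemmata \ref{stable} and \ref{converse}. The sets in (v) are $G_{\delta}$ by Lemma \ref{Gdelta}. They are dense by (ii) and the density of polynomials.
\end{proof}

\begin{remark}\label{rem}\nl
\emph{(i)} Under (\ref{BPcond}), $h(t;\rho)$ depends only on $\rho|_{\mathfrak{B}}$. Indeed, if $\rho=\upsilon$ on $\mathfrak{B}$, then $\D h(t)$ takes a constant value $Y$ on the segment between them, and $\rho(Y)=\upsilon(Y)=0$. Now use (\ref{mean}).\newline
\emph{(ii)} Condition \ref{O} covers $h=\sum_{j}2^{-j}\hat A_{j}^{2}$ for any bounded sequence $(A_{j})$ in $\XR$, and all $h$ with log-Lipschitz derivative. It also covers $h=\varphi(\hat Z)\hat A$ for central $Z\in\XR$ and \emph{any} $\varphi\in C^{1}(\R)$.
\end{remark}

\subsection{Optimality of Osgood's Condition}

If $\X$ is commutative, all trajectories are constant. In every other case, both halves of \cite[Theorem 4.1]{BP} break down as soon as Osgood's condition does.

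\begin{theorem}[Non-existence and non-uniqueness of flows]\label{sharp}\nl
Let $\X$ be any non-commutative unital $C^{\ast}$-algebra and $\omega$ any non-Osgood modulus.\newline
\emph{(i)} Some time-independent $h\in\fH_{\omega}$, depending on two observables, has no flow.\newline
\emph{(ii)} Some $h\in\fH_{\omega}$ has a continuum of distinct flows with the cocycle property.
\end{theorem}

\begin{proof}
See Lemmata \ref{noflow} and \ref{lift}.
\end{proof}

\subsection{Poissonian Derivations as Generators}

\begin{theorem}[Closures of Poissonian derivations]\label{gen}\nl
Let $\X$ be any unital $C^{\ast}$-algebra and $h\in\fY$.\newline
\emph{(i)} $\fd^{h}$ is closable. Its closure $\bar\fd^{h}$ equals $\{h,\cdot\}$ on $\fY$, and $\pm\bar\fd^{h}$ are dissipative.\newline
\emph{(ii)} $\bar\fd^{h}$ generates a $C_{0}$-group iff $h\in\fW_{\ast}$. The group is then $V_{t}f=f\circ\varpi^{h}(0,t)$. In particular, this holds under Condition \ref{O}, and for a dense $G_{\delta}$ set of $h\in\fY$.
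\end{theorem}

\begin{proof}
The $\fd^{h}$-paths are the restrictions to $[0,\infty)$ of $u$-trajectories, with $u=\dot\tau$. By Theorem \ref{closure} and translation in time, $(f,g)$ lies in the closure of the graph iff
\begin{equation}
f(\xi(t))-f(\xi(s))=\int_{s}^{t}u(\alpha)g(\xi(\alpha))\dd\alpha\ ,\qquad s,t\in\R\ ,
\label{graph}
\end{equation}
for all $u$ and all $u$-trajectories $\xi$.

(i) Let $\xi$ be a trajectory through $(0,\rho)$. By (\ref{graph}), $g(\rho)$ is the derivative of $f\circ\xi$ at $0$. So $f=0$ implies $g=0$, and $\fd^{h}$ is closable. If $|f|$ is maximal at $\rho$, then $g(\rho)=0$, whence $\Vert f+\lambda g\Vert_{\infty}\geq\Vert f\Vert_{\infty}$ for $\lambda\in\R$. The claim on $\fY$ is Theorem \ref{closure} (ii).

(ii) Let $h\in\fW_{\ast}$. By uniqueness, $\varpi_{t}\doteq\varpi^{h}(0,t)$ is a group, so $V$ is a $C_{0}$-group. With $\tau(t)\doteq\int_{0}^{t}u$, the curve $\varpi_{\tau(t)}(\rho)$ is a $u$-trajectory through $(0,\rho)$, hence the only one. Thus (\ref{graph}) says that $V_{r}f-f=\int_{0}^{r}V_{\alpha}g\dd\alpha$ for all $r\in\R$. This describes the graph of the generator of $V$.

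Conversely, let $\bar\fd^{h}$ generate a $C_{0}$-group $V$. Fix $f$ in its domain, a $u$-trajectory $\xi$ and $t\in\R$. Put $f_{r}\doteq V_{\tau(t)-\tau(r)}f$ and $g_{r}\doteq\bar\fd^{h}f_{r}$. As $\varepsilon\to0$, with $\Delta\tau\doteq\tau(r+\varepsilon)-\tau(r)$,
\[
\Vert f_{r+\varepsilon}-f_{r}+\Delta\tau\,g_{r}\Vert_{\infty}=o(\varepsilon)\ ,\qquad f_{r}(\xi(r+\varepsilon))-f_{r}(\xi(r))=\Delta\tau\,g_{r}(\xi(r))+o(\varepsilon)\ ,
\]
the latter by (\ref{graph}). Hence $r\mapsto f_{r}(\xi(r))$ has zero derivative everywhere, and $f(\xi(t))=(V_{\tau(t)}f)(\xi(0))$. The domain is dense, so $\xi$ is determined by $u$ and $\xi(0)$. Other initial times follow by translation.
\end{proof}

Theorems \ref{main}, \ref{sharp} and \ref{gen} together give the exact threshold.

\begin{corollary}[Regularity threshold]\nl
For a non-commutative unital $C^{\ast}$-algebra and a modulus $\omega$, the following are equivalent:\newline
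\emph{(i)} $\omega$ is Osgood.\newline
\emph{(ii)} Every $h\in\fH_{\omega}$ has at least one flow.\newline
\emph{(iii)} Every $h\in\fH_{\omega}$ has at most one flow.\newline
\emph{(iv)} $\bar\fd^{h}$ generates a $C_{0}$-group for every $h\in\fH_{\omega}\cap\fY$.
\end{corollary}

The Hamiltonian of Theorem \ref{sharp} (ii) depends on time, and we do not determine the threshold in (iii) for time-independent ones. Nor do we decide whether $\fW\cap\fY=\fW_{\ast}\cap\fY$. Note also that Theorem \ref{main} (iv) characterizes well-posedness \emph{including stability}. It does not exclude that some $h\notin\fW$ has exactly one flow.

\section{Technical Proofs\label{sec4}}

\subsection{Polynomial Approximation}

Fix a tame derivation $\fd$ with constant $M$.

\begin{lemma}[Chain rule]\label{chainlemma}\nl
The pairs of Theorem \ref{closure} (ii), and all pairs in the closure of the graph of $\fd$, obey the chain rule along every $\fd$-path.
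\end{lemma}

\begin{proof}
On a $\fd$-path, $\xi$ is $M$-Lipschitz in norm. Let $f\in\fY$. The map $(\sigma,\rho)\mapsto\big(\fd\widehat{\D f(\sigma)}\big)(\rho)$ is continuous. By (\ref{mean}), and by (\ref{chain}) for $A=\D f(\xi(t))$,
\begin{align*}
f(\xi(t+\varepsilon))-f(\xi(t))&=(\xi(t+\varepsilon)-\xi(t))\big(\D f(\xi(t))\big)+o(\varepsilon)\\
&=\langle\tau(t+\varepsilon)-\tau(t),g(\xi(t))\rangle+o(\varepsilon)\ ,
\end{align*}
locally uniformly in $t$. Summation over fine partitions gives (\ref{chain}). For $f\in\fP$, Leibniz's rule shows that $g=\fd f$. Finally, (\ref{chain}) is stable under uniform limits.
\end{proof}

For the converse we mollify the value function of a finite-dimensional control problem. This device is familiar from converse Lyapunov theorems, see for instance \cite{CLS}.

\begin{lemma}[From the chain rule to approximation]\label{approx}\nl
If $(f,g)$ obeys the chain rule along all $\fd$-paths, then it lies in the closure of the graph of $\fd$.
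\end{lemma}

\begin{proof}
Let $\mathbf{B}$ be the closed unit ball of $\mathcal{Y}^{\ast}$. For $(\sigma,u)\in E\times\mathbf{B}$, let $v(\sigma,u)\in(\XR)^{\ast}$ be the functional $A\mapsto\langle u,\fd\hat A(\sigma)\rangle$, of norm at most $M$. For a finite nonempty set $F\subseteq\XR$, let $\pi_{F}:(\XR)^{\ast}\to\R^{F}$ be the evaluation on $F$, and give $\R^{F}$ the maximum norm. Define
\[
W_{F}(x)\doteq\inf\int_{0}^{\infty}e^{-t}\Big[f(\sigma(t))-\langle u(t),g(\sigma(t))\rangle+\Big|x+\pi_{F}\int_{0}^{t}v(\sigma,u)\dd\alpha-\pi_{F}\sigma(t)\Big|\Big]\dd t\ ,
\]
the infimum being over all step functions $(\sigma,u):[0,\infty)\to E\times\mathbf{B}$ with finitely many steps. The function $W_{F}$ is finite and $1$-Lipschitz. The constant control $(\rho,0)$ gives $W_{F}(\pi_{F}\rho)\leq f(\rho)$. Fix $\varepsilon>0$.\medskip

\noindent\underline{Step 1:} There is $F$ with $W_{F}\circ\pi_{F}\geq f-\varepsilon$ on $E$.

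Otherwise, for each $F$ there are $\rho_{F}\in E$ and a control $(\sigma_{F},u_{F})$ whose cost at $x=\pi_{F}\rho_{F}$ is less than $f(\rho_{F})-\varepsilon$. Put
\[
\tau_{F}(t)\doteq\int_{0}^{t}u_{F}\dd\alpha\ ,\qquad\xi_{F}(t)\doteq\rho_{F}+\int_{0}^{t}v(\sigma_{F},u_{F})\dd\alpha\ .
\]
These curves are uniformly Lipschitz. Order the sets $F$ by inclusion. Along a subnet, $\tau_{F}$ and $\xi_{F}$ converge pointwise weak$^{\ast}$ to Lipschitz curves $\tau$ and $\xi$. The convergence is locally uniform on each fixed vector. As soon as $nA\in F$, with $n\in\mathbb{N}$, the bound on the cost gives
\[
\int_{0}^{\infty}e^{-t}\,|(\xi_{F}(t)-\sigma_{F}(t))(A)|\dd t\leq n^{-1}(2\Vert f\Vert_{\infty}+\Vert g\Vert_{\infty})\ .
\]
So $\sigma_{F}(\cdot)(A)\to\xi(\cdot)(A)$ in $L^{1}(e^{-t}\mathrm{d}t)$ for each $A$. In particular, $\xi$ takes values in $E$. Since $\fP\otimes\mathcal{Y}$ is dense in $C(E;\mathcal{Y})$, it follows that $\varphi\circ\sigma_{F}\to\varphi\circ\xi$ in $L^{1}(e^{-t}\mathrm{d}t)$ for every continuous $\varphi$ on $E$ with values in $\mathcal{Y}$ or $\R$. Approximation by step functions also shows that $\int_{0}^{t}\langle\mathrm{d}\tau_{F},y\rangle\to\int_{0}^{t}\langle\mathrm{d}\tau,y\rangle$ for every continuous $\mathcal{Y}$-valued curve $y$.

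We can therefore pass to the limit in the definition of $\xi_{F}$, and find that $(\tau,\xi)$ is a $\fd$-path. Dropping the last term of the cost and passing to the limit gives
\[
\int_{0}^{\infty}e^{-t}f(\xi(t))\dd t-\int_{0}^{\infty}e^{-t}\langle\mathrm{d}\tau(t),g(\xi(t))\rangle\leq f(\xi(0))-\varepsilon\ .
\]
By (\ref{chain}) and integration by parts, the left side equals $f(\xi(0))$. This is a contradiction.\medskip

\noindent\underline{Step 2:} Fix such an $F$. Let $(\rho,u)\in E\times\mathbf{B}$ and $w\doteq\pi_{F}v(\rho,u)$. Controls that equal $(\rho,u)$ on $[0,r)$ yield
\[
W_{F}(x)\leq\int_{0}^{r}e^{-t}\big[f(\rho)-\langle u,g(\rho)\rangle+|x+tw-\pi_{F}\rho|\big]\dd t+e^{-r}W_{F}(x+rw)\ .
\]
Let $W$ be the convolution of $W_{F}$ with a smooth probability density supported in the ball of radius $\varepsilon$. Then $|W\circ\pi_{F}-f|\leq2\varepsilon$. Convolve the inequality, set $x=\pi_{F}\rho$, and differentiate at $r=0$:
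\[
\langle u,g(\rho)\rangle-w\cdot\nabla W(\pi_{F}\rho)\leq f(\rho)-W(\pi_{F}\rho)+\varepsilon\leq3\varepsilon\ .
\]
Taking the supremum over $u\in\mathbf{B}$, we get
\[
\Big\Vert g(\rho)-\sum_{A\in F}\partial_{A}W(\pi_{F}\rho)\,\fd\hat A(\rho)\Big\Vert\leq3\varepsilon\ ,\qquad\rho\in E\ .
\]
Approximate $W$ in $C^{1}$, on a cube containing $\pi_{F}(E)$, by an ordinary polynomial. Its composition with $\pi_{F}$ is some $\tilde f\in\fP$ with $\Vert\tilde f-f\Vert_{\infty}\leq3\varepsilon$ and $\Vert\fd\tilde f-g\Vert_{\infty}\leq4\varepsilon$.
\end{proof}

\subsection{Existence, Uniqueness and Stability}

Fix $h\in\fH$, $u$ and $s$. For $\xi\in C(\R;E)$ put $H^{\xi}(t)\doteq u(t)\D h(t;\xi(t))$. Let $U_{t}^{\xi}\in\X$ be the unitary solution, given by a Dyson series, of $U_{t}=\mathbf{1}+i\int_{s}^{t}U_{\alpha}H^{\xi}(\alpha)\dd\alpha$. For $u=1$ one has $T_{t,s}^{\xi}=\Ad U_{t}^{\xi}$.

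\begin{lemma}[Unitary implementation]\label{unitary}\nl
A curve $\xi\in C(\R;E)$ is a $u$-trajectory iff $\xi(t)=\xi(s)\circ\Ad U_{t}^{\xi}$ for all $t$. For any $\xi,\zeta\in C(\R;E)$,
\begin{equation}
\Vert U_{t}^{\xi}-U_{t}^{\zeta}\Vert\leq\Big|\int_{s}^{t}\Vert\D h(\alpha;\xi(\alpha))-\D h(\alpha;\zeta(\alpha))\Vert\dd\alpha\Big|\ .
\label{duhamel}
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\xi(s)\circ\Ad U_{t}^{\xi}$ gives (\ref{utraj}). Conversely, (\ref{utraj}) makes $\xi$ norm-Lipschitz, so it holds as a Bochner integral in $\X^{\ast}$. Then $t\mapsto\xi(t)\big((U_{t}^{\xi})^{\ast}AU_{t}^{\xi}\big)$ is Lipschitz with zero derivative almost everywhere. Inequality (\ref{duhamel}) follows from $\partial_{t}\big(U^{\xi}(U^{\zeta})^{\ast}\big)=iU^{\xi}(H^{\xi}-H^{\zeta})(U^{\zeta})^{\ast}$.
\end{proof}

Let $\mathcal{L}_{C}$ be the set of curves $\R\to E$ that are $C$-Lipschitz in norm. It is convex, and compact for pointwise weak$^{\ast}$ convergence. All $u$-trajectories of $h$ lie in $\mathcal{L}_{2\Vert h\Vert}$. If $\xi_{j}\to\xi$ in $\mathcal{L}_{C}$ and $t_{j}\to t$, then $\xi_{j}(t_{j})\to\xi(t)$. If moreover $h_{j}\to h$ in $\fH$, it follows that
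\begin{equation}
\D h_{j}(t;\xi_{j}(t))\to\D h(t;\xi(t))\quad\text{in norm, locally uniformly in }t\ .
\label{conv}
\end{equation}
Together with the weak$^{\ast}$ compactness of the unit ball of $L^{\infty}$, this lets us pass to the limit in (\ref{utraj}). We record the outcome.

\begin{lemma}[Compactness]\label{compact}\nl
Let $h_{j}\to h$ be a net in $\fH$ and $\xi_{j}$ a $u_{j}$-trajectory of $h_{j}$. Along a subnet, $u_{j}\to u$ weak$^{\ast}$, and $\xi_{j}$ converges in some $\mathcal{L}_{C}$ to a $u$-trajectory of $h$.
\end{lemma}

\begin{lemma}[Existence and uniqueness of trajectories]\label{exist}\nl
Every $h\in\fH$ has a trajectory through each $(s,\rho)$. Condition \ref{O} implies $h\in\fW_{\ast}$.
\end{lemma}

\begin{proof}
For $u=1$, the map $\xi\mapsto(\rho\circ\Ad U_{t}^{\xi})_{t\in\R}$ sends $\mathcal{L}_{2\Vert h\Vert}$ to itself. It is continuous by (\ref{duhamel})--(\ref{conv}), so it has a fixed point by the Schauder--Tychonoff theorem.

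Let $\xi,\zeta$ be $u$-trajectories through $(s,\rho)$, let $T>|s|$, and put $d(t)\doteq\Vert U_{t}^{\xi}-U_{t}^{\zeta}\Vert$. Lemma \ref{unitary} and Condition \ref{O} give $d(t)\leq|\int_{s}^{t}\omega(d(\alpha))\dd\alpha|$ on $[-T,T]$. Osgood's lemma yields $d=0$, so $\xi=\zeta$.
\end{proof}

\begin{lemma}[Uniqueness implies stability]\label{stable}\nl
Let $h\in\fW$, and let $\varpi^{h}(s,\cdot)(\rho)$ be its trajectory through $(s,\rho)$. If $(h_{j},s_{j},t_{j},\rho_{j})\to(h,s,t,\rho)$ and $\xi_{j}$ is a trajectory of $h_{j}$ through $(s_{j},\rho_{j})$, then $\xi_{j}(t_{j})\to\varpi^{h}(s,t)(\rho)$. Consequently, Theorem \ref{main} (iii) holds and $h\mapsto\varpi^{h}$ is continuous on $\fW$.
\end{lemma}

\begin{proof}
By Lemma \ref{compact}, every subnet of $(\xi_{j})$ has a further subnet converging to a trajectory of $h$ through $(s,\rho)$. There is only one, which proves the convergence. Taking $h_{j}=h$ shows that $\varpi^{h}$ is jointly continuous. Uniqueness gives the cocycle property, so $\varpi^{h}(t,s)$ is the inverse of $\varpi^{h}(s,t)$. Pure states are preserved by Lemma \ref{unitary}. Continuity in $h$ follows from the first assertion and the compactness of $[-T,T]^{2}\times E$.
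\end{proof}

\begin{lemma}[Stability implies uniqueness]\label{converse}\nl
If $\varpi^{\tilde h}$ has a pointwise limit $\varpi$ as $\tilde h\to h$ through polynomial Hamiltonians, then $h\in\fW$.
\end{lemma}

\begin{proof}
By Lemma \ref{stable} and the density of polynomial Hamiltonians, the same limit is obtained as $\tilde h\to h$ through $\fW$. Let $\xi$ be any trajectory of $h$. Choose polynomial $h_{n}\to h$ and put
\[
Y_{n}(t)\doteq\D h(t;\xi(t))-\D h_{n}(t;\xi(t))\ ,\qquad\tilde h_{n}(t)\doteq h_{n}(t)+\widehat{Y_{n}(t)}\ .
\]
Then $\tilde h_{n}\to h$, and each $\tilde h_{n}$ satisfies Condition \ref{O}. Since $\xi(t)(Y_{n}(t))=0$, we have $\D\tilde h_{n}(t;\xi(t))=\D h(t;\xi(t))$. So $\xi$ is a trajectory of every $\tilde h_{n}$, and therefore $\xi(t)=\varpi(s,t)(\xi(s))$.
\end{proof}

\begin{lemma}[$G_{\delta}$ property]\label{Gdelta}\nl
$\fW$ and $\fW_{\ast}$ are $G_{\delta}$ subsets of $\fH$.
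\end{lemma}

\begin{proof}
Let $\mathfrak{N}_{n}$ be the set of all $h$ for which there are $u$, two $u$-trajectories $\xi,\zeta$ and $s,t\in[-n,n]$ with
\[
\xi(s)=\zeta(s)\ ,\qquad\Vert\D h(t;\xi(t))-\D h(t;\zeta(t))\Vert\geq1/n\ .
\]
It is closed by Lemma \ref{compact} and (\ref{conv}). By Lemma \ref{unitary}, $\fH\setminus\fW_{\ast}=\bigcup_{n}\mathfrak{N}_{n}$. For $\fW$, allow only $u=1$.
\end{proof}

\subsection{A Hamiltonian Without Flow}

From now on, $\X$ is non-commutative and $\omega$ is a non-Osgood modulus.

\begin{lemma}[A saddle reached in finite time]\label{noflow}\nl
Let $G(r)\doteq\int_{0}^{|r|}\omega$. There are $B_{1},B_{2}\in\XR$ such that $h\doteq G(\hat B_{1})-G(\hat B_{2})$ belongs to $\fH_{\omega}$ and has no flow.
\end{lemma}

\begin{proof}
The algebra has an irreducible representation $\pi$ whose space contains a two-dimensional subspace $\mathcal{H}_{0}$. Let $\sigma_{1},\sigma_{2},\sigma_{3}$ be the Pauli matrices on $\mathcal{H}_{0}$. Kadison's transitivity theorem \cite[Theorem 10.2.1]{KR} provides $B_{1},B_{2}\in\XR$ with $\pi(B_{j})|_{\mathcal{H}_{0}}=\sigma_{j}$. Since $G'$ has modulus $2\omega$ and $\omega$ is concave, $h\in\fH_{\omega}$.

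The unitaries of Lemma \ref{unitary} lie in the $C^{\ast}$-algebra generated by $\mathbf{1},B_{1},B_{2}$, which preserves $\mathcal{H}_{0}$. So a trajectory starting at a vector state of $\mathcal{H}_{0}$ consists of such states. The expectations $x_{j}$ of $\sigma_{j}$ form a unit vector and satisfy
\[
\dot x_{1}=-2x_{3}G'(x_{2})\ ,\qquad\dot x_{2}=-2x_{3}G'(x_{1})\ .
\]
In particular, $G(x_{1})-G(x_{2})$ is conserved.

Let $1/4<b<1/2$, and start at time $0$ with $x_{3}>0$. If $(x_{1},x_{2})$ starts at $(b,1/2)$, conservation gives $x_{2}>|x_{1}|$ at all times. If it starts at $(1/2,b)$, then $x_{1}>|x_{2}|$ at all times. In this second case, as long as $|x_{2}|\leq b$, we have $x_{1}\leq1/2$ and $x_{3}>1/2$, so $\dot x_{2}<-\omega(|x_{2}|)$. Hence $x_{2}$ reaches $-1/4$ before the time $T\doteq2\int_{0}^{1/2}\mathrm{d}r/\omega(r)$, which does not depend on $b$.

As $b\to1/2$, both initial states converge to the same state $\rho$. For a flow $\varpi$, continuity would make $\varpi(0,t)(\rho)(B_{2})$ non-negative for all $t$, and also equal to $-1/4$ for some $t\in[0,T]$.
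\end{proof}

\subsection{Planar Hamiltonians with Many Flows}

The second counterexample is built in the plane first. A Hamiltonian motion folds a rectangle into a very thin snake. A transverse displacement inside the snake is then tiny, but it is of order one after unfolding. We split this displacement into finitely many smaller ones and repeat the procedure for each of them. In the limit, the displacements leave no trace in the differential equation, while their net effect remains.

A planar Hamiltonian $H$ generates the equations $\dot x=\partial_{y}H$, $\dot y=-\partial_{x}H$. The following version of the construction of \cite{ACM} is proved in Section \ref{app}.

\begin{lemma}[Peano snake]\label{snake}\nl
There are open axis-parallel rectangles $S,Q$ with $\bar S\subseteq Q$, a constant $C$, and smooth Hamiltonians $H_{k}:[0,1]\times\R^{2}\to\R$, $k\geq0$, supported in a fixed compact subset of $Q$, such that:\newline
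\emph{(i)} $|\nabla^{m}H_{k}(\theta,\cdot)|\leq C\,5^{(m-2)k}$ for $m=0,1,2$.\newline
\emph{(ii)} Let $\Phi_{k}$ be obtained by applying the time-one maps of $H_{0},\ldots,H_{k-1}$ in this order. The first and second derivatives of $(x,y)\mapsto5^{k}\Phi_{k}(25^{-k}x,y)$ are bounded by $C$ wherever $(25^{-k}x,y)\in S$.
\end{lemma}

We include a conserved parameter $c$, which will serve to cut off the Hamiltonian in the state space. For $\delta\in(0,1)$, let $\Delta\doteq[-\delta,\delta]^{2}\times[3/4,\infty)\subseteq\R^{3}$. An \emph{isotopy} is a family $(\psi_{t})_{t\in\R}$ of homeomorphisms, with $\psi_{0}=\mathrm{id}$, such that $\psi_{t}(w)$ and $\psi_{t}^{-1}(w)$ are continuous in $(t,w)$.

\begin{proposition}[Many isotopies for one Hamiltonian]\label{planar}\nl
For any $\delta\in(0,1)$, there are $T>0$ and $K\in C(\R;C_{b}^{1}(\R^{3}))$, vanishing outside $[0,T]\times\Delta$, with
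\[
|\nabla K(t;w)-\nabla K(t;w')|\leq\omega(|w-w'|)\ ,
\]
and a family of isotopies $\psi$ of $\R^{3}$ with the following properties. They are the identity outside $\Delta$. All curves $t\mapsto\psi_{t}(w)=(x,y,c)$ solve
\begin{equation}
\dot x=\partial_{y}K\ ,\qquad\dot y=-\partial_{x}K\ ,\qquad\dot c=0\ .
\label{ode}
\end{equation}
The points $\psi_{T}(0,0,1)$ fill a segment of positive length.
\end{proposition}

\begin{proof}
A \emph{box} of size $(a,b)$, with $0<a,b\leq1$, is a set $R=\Lambda_{R}(Q)$, where $\Lambda_{R}(x,y)=(ax,by)+z_{R}$. Its \emph{core} is $\Lambda_{R}(S)$. A \emph{vertical map} is a compactly supported smooth diffeomorphism of $\R^{2}$ that preserves $x$. It is increasing in $y$, so vertical maps form a convex set. Fix smooth functions $\chi_{n}:\R\to[0,1]$, $n\geq0$, supported in $(3/4,\infty)$ and equal to $1$ on $[7/8,\infty)$, with $\chi_{n}=1$ on the support of $\chi_{n+1}$.

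A \emph{task} $(I,F,\mathcal{R},P^{-},P^{+})$ of generation $n$ consists of
\begin{itemize}
\item a compact time interval $I$ and a smooth diffeomorphism $F$ of $\R^{2}$ with Jacobian $1$;
\item a finite family $\mathcal{R}$ of disjoint boxes of a common size $(a,b)$;
\item two vertical maps $P^{\pm}$ that agree outside a compact subset of the union of the cores.
\end{itemize}
For such a task, put $\ell\doteq\sqrt{ab}$ and
\[
H_{j}^{\mathcal{R}}\doteq\ell^{2}\sum_{R\in\mathcal{R}}H_{j}\circ\Lambda_{R}^{-1}\ ,\qquad K_{j}\doteq\chi_{n}(c)\,H_{j}^{\mathcal{R}}\circ F^{-1}\ .
\]
The Hamiltonians $H_{0}^{\mathcal{R}},\ldots,H_{k-1}^{\mathcal{R}}$ produce the map $\Phi_{k}^{\mathcal{R}}$ that equals $\Lambda_{R}\Phi_{k}\Lambda_{R}^{-1}$ on each $R\in\mathcal{R}$ and the identity elsewhere.\medskip

\noindent\underline{Step 1: The time needed to fold.} Let $L\geq1$ be such that the first and second derivatives of all maps $F\circ\Lambda_{R}$ are bounded by $L\ell$ on $Q$. These maps have Jacobian $\ell^{2}$, so the first and second derivatives of their inverses are bounded by $L/\ell$ and $L^{4}/\ell^{2}$. With $r_{j}\doteq5^{-j}\ell$, Lemma \ref{snake} (i) gives $|\nabla K_{j}|\leq Mr_{j}$ and $|\nabla^{2}K_{j}|\leq M$ on $\R^{3}$, where $M$ depends only on $L$ and $n$. By concavity of $\omega$,
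\[
|\nabla K_{j}(w)-\nabla K_{j}(w')|\leq2M\min\{r_{j},|w-w'|\}\leq\frac{2Mr_{j}}{\omega(r_{j})}\,\omega(|w-w'|)\ .
\]
To \emph{run} $K_{j}$ means to use the Hamiltonian $\dot\theta(t)K_{j}(\theta(t),\cdot)$ for a time $4Mr_{j}/\omega(r_{j})$. Here $\theta$ goes smoothly from $0$ to $1$, is constant near both ends, and satisfies $|\dot\theta|\leq\omega(r_{j})/(2Mr_{j})$. To \emph{undo} $K_{j}$, let $\theta$ go from $1$ to $0$. In both cases the gradient has modulus $\omega$ and is bounded by $\omega(\ell)$. The total time for all $j$ is
\begin{equation}
\sum_{j\geq0}\frac{4Mr_{j}}{\omega(r_{j})}\leq5M\int_{0}^{\ell}\frac{\mathrm{d}r}{\omega(r)}<\infty\ .
\label{time}
\end{equation}
Call the task \emph{feasible} if the integral bound in (\ref{time}) is at most $|I|/3$.\medskip

\noindent\underline{Step 2: Splitting a task.} Take a task of generation $n$ and put $\eta\doteq2^{-n-1}$. We construct integers $N,k$ and feasible tasks $(I_{i},F',\mathcal{R}_{i},P_{i-1},P_{i})$, $1\leq i\leq N$, of generation $n+1$, called its \emph{children}. The intervals $I_{i}$ divide the middle third of $I$ into $N$ consecutive equal parts, and
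\[
F'=F\circ\Phi_{k}^{\mathcal{R}}\ ,\qquad P_{0}=P^{-}\ ,\qquad P_{N}=P^{+}\ .
\]
Each $R'\in\mathcal{R}_{i}$ will lie in a core of $\mathcal{R}$. With $(a',b')$ its size and $\ell'\doteq\sqrt{a'b'}$, it will satisfy
\begin{equation}
\diam R'\leq\eta\ ,\quad\diam P_{i-1}(R')\leq\eta\ ,\quad\diam F'(R')\leq\eta|I_{i}|\ ,\quad\omega(\ell')\leq\eta\ .
\label{small}
\end{equation}

Take finitely many translates $\mathcal{T}_{1},\ldots,\mathcal{T}_{J}$ of the grid tiling of the plane by copies of $Q$, whose cores together cover $\R^{2}$. Let $\vartheta_{1},\ldots,\vartheta_{J}$ be a smooth periodic partition of unity, with $\vartheta_{l}$ supported in the cores of $\mathcal{T}_{l}$. Given $0<a'\leq b'\leq1$ and $m\in\mathbb{N}$, put $N\doteq mJ$. For $i=\mu J+l$, with $0\leq\mu<m$ and $1\leq l\leq J$, define
\[
\Theta_{i}(x,y)\doteq\frac{\mu+(\vartheta_{1}+\cdots+\vartheta_{l})(x/a',y/b')}{m}\ ,\qquad P_{i}\doteq P^{-}+\Theta_{i}\,(P^{+}-P^{-})\ .
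\]
Rescale $\mathcal{T}_{l}$ by $\mathrm{diag}(a',b')$, and let $\mathcal{R}_{i}$ consist of those of its boxes that meet the support of $P^{+}-P^{-}$. Then $P_{i}=P_{i-1}$ outside a compact subset of the cores of $\mathcal{R}_{i}$.

The order of the choices matters. First take $b'$ so small that these boxes lie in cores of $\mathcal{R}$ and have diameter at most $\eta$, and that their images under all constant convex combinations of $P^{\pm}$ have diameter at most $\eta/2$. Next, note that $0\leq\Theta_{i}\leq1$, $|\Theta_{i}-\mu/m|\leq1/m$ and $|\partial_{y}\Theta_{i}|\leq C/(mb')$. So, for large $m$, each $P_{i}$ is a vertical map within distance $\eta/4$ of such a convex combination. This gives the first two bounds of (\ref{small}). The choices of $b'$ and $m$, and hence $|I_{i}|$, do not depend on $a'$.

Finally put $a'\doteq25^{-k}b'$, so that $\ell'=5^{-k}b'$. If $R'$ lies in the core of $R\in\mathcal{R}$, then
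\[
F'\circ\Lambda_{R'}=(F\circ\Lambda_{R})\circ\Phi_{k}\circ(\Lambda_{R}^{-1}\Lambda_{R'})\quad\text{on }Q\ .
\]
The last factor maps $Q$ into $S$ and has linear part $\mathrm{diag}(25^{-k}b'/a,\,b'/b)$. By Lemma \ref{snake} (ii), the first and second derivatives of $F'\circ\Lambda_{R'}$ are bounded by $L'\ell'$, with $L'$ \emph{independent of $k$}. Since $\ell'\to0$, a large $k$ gives the last two bounds of (\ref{small}) and, by (\ref{time}), feasibility.\medskip

\noindent\underline{Step 3: The Hamiltonian.} Generation $0$ consists of one task. It has a single box, contained in $[-\delta,\delta]^{2}$, whose core contains $0$. We take $F=P^{-}=\mathrm{id}$, $P^{+}(0)\neq0$ and $I=[0,T]$, with $T$ so large that the task is feasible. Step 2 produces all later generations.

For each task, with its integer $k$, run $K_{0},\ldots,K_{k-1}$ during the first third of $I$, and undo them in reverse order during the last third. Let $K$ be the resulting Hamiltonian, set to zero at all other times. At any time at most one $K_{j}$ is active, so $\nabla K(t)$ has modulus $\omega$. During the interval of a task, $K$ is supported in the sets $F(R)$, $R\in\mathcal{R}$, because $F'(R')\subseteq F(R)$ in Step 2. In particular, $K$ vanishes outside $[0,T]\times\Delta$.

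The contribution $K^{(n)}$ of the generations below $n\geq1$ is smooth. It vanishes on the intervals of generation $n$ and equals $K$ elsewhere. On those intervals, $|\nabla K|\leq2^{-n}$ by (\ref{small}). Hence $K\in C(\R;C_{b}^{1}(\R^{3}))$.\medskip

\noindent\underline{Step 4: Two auxiliary isotopies.} Let $\phi_{t}^{n,c}$ be the planar flow of $K^{(n)}$ from time $0$, at fixed $c$. On the interval of a task of generation $n$ it is constant in $t$, and it equals $F$ if $\chi_{n}(c)\neq0$. Each task undoes what it has done. So, for $n'>n$, we have $\phi_{t}^{n',c}=\phi_{t}^{n,c}$ unless $t$ lies in such an interval and $\chi_{n}(c)\neq0$. In that case $\phi_{t}^{n',c}=F\circ\Xi$, where $\Xi$ preserves each box of $\mathcal{R}$ and is the identity elsewhere. By (\ref{small}),
\[
\Vert\phi_{t}^{n',c}-\phi_{t}^{n,c}\Vert_{\infty}\leq2^{-n}T\ ,\qquad\Vert(\phi_{t}^{n',c})^{-1}-(\phi_{t}^{n,c})^{-1}\Vert_{\infty}\leq2^{-n}\ .
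\]
The limit $\phi_{t}^{c}$ is therefore a homeomorphism. It is continuous in $(t,c,z)$ together with its inverse, and $\phi_{T}^{c}=\mathrm{id}$.

Let $P_{t}^{n}$ interpolate affinely from $P^{-}$ to $P^{+}$ on each interval of generation $n$, and be constant on the complementary intervals. This is consistent, since $P^{+}$ of one task is $P^{-}$ of the next. For $n'\geq n$, we have $P_{t}^{n'}=P_{t}^{n}$ off the intervals of generation $n$. On one of these, $(P^{-})^{-1}P_{t}^{n'}$ is a vertical map supported in the cores, so it preserves each box. By (\ref{small}), $P_{t}^{n'}$ and $P_{t}^{n}$ differ by at most $2^{-n}$, and so do their inverses. The limit $(P_{t})_{t\in\R}$ is an isotopy with $P_{T}(0)\neq0$.\medskip

\noindent\underline{Step 5: Conclusion.} For any continuous $\sigma:\R\to[0,T]$ vanishing on $(-\infty,7/8]$, define
\[
\psi_{t}(z,c)\doteq\Big(\phi_{t}^{c}\big(P_{\min\{t,\sigma(c)\}}^{-1}(z)\big),\,c\Big)\ .
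\]
This is an isotopy, equal to the identity outside $\Delta$. Fix one of its curves and $n\geq1$. Off the finitely many intervals of generation $n$, the curve solves (\ref{ode}), because there $P_{t}$ is locally constant, $\phi_{t}^{c}=\phi_{t}^{n,c}$ and $K=K^{(n)}$. On such an interval $I$, Step 4 shows that its planar part is constant or stays in the closure of a single set $F(R)$. So its oscillation on $I$ is at most $2^{-n}|I|$, while $|\nabla K|\leq2^{-n}$. The integral form of (\ref{ode}) thus holds up to an error $2^{1-n}T$, and $n$ is arbitrary.

Finally, $\psi_{T}(0,0,1)=(P_{\sigma(1)}^{-1}(0),1)$ fills a segment of positive length as $\sigma(1)$ ranges over $[0,T]$.
\end{proof}

\subsection{Transfer to the State Space}

Every non-commutative algebra has a pair of canonical coordinates on some open set of states. The next lemma is an explicit version of the first step of Weinstein's splitting theorem \cite{W}.

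\begin{lemma}[Canonical coordinates]\label{darboux}\nl
There are $q,p,c\in\fY$ with norm-Lipschitz derivatives, an open set $\mathcal{O}\subseteq E$ and $\delta\in(0,1)$ such that
\begin{equation}
\{p,q\}=1\ ,\qquad\{p,c\}=\{q,c\}=0\qquad\text{on }\mathcal{O}\ .
\label{can}
\end{equation}
Moreover, with $\mathbf{f}\doteq(q,p,c)$, the set $\Sigma\doteq\{\rho\in\mathcal{O}:\mathbf{f}(\rho)\in\Delta\}$ is compact and contains a state $\rho_{0}$ with $\mathbf{f}(\rho_{0})=(0,0,1)$.
\end{lemma}

\begin{proof}
Choose $A,B\in\XR$ with $Z\doteq i[B,A]\neq0$. After rescaling $A$ and adding constants, some state $\rho_{0}$ satisfies $\rho_{0}(Z)=1$ and $\rho_{0}(A)=\rho_{0}(B)=0$. Put
\[
\beta_{a,b}\doteq\Ad(e^{iaB}e^{ibA})\ ,\qquad G_{\rho}(a,b)\doteq\big(\rho(\beta_{a,b}A),-\rho(\beta_{a,b}B)\big)\ .
\]
The Jacobian matrix $G_{\rho}'(0)$ is $\rho(Z)$ times the identity. On a disc around $0$ independent of $\rho$, we have $\Vert G_{\rho}'-G_{\rho}'(0)\Vert\leq1/4$. For small $\varepsilon>0$, consider the open sets
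\[
\mathcal{O}\doteq\{\hat Z>3/5,\ |\hat A|<\varepsilon,\ |\hat B|<\varepsilon\}\ \subseteq\ \mathcal{O}'\doteq\{\hat Z>1/2,\ |\hat A|<2\varepsilon,\ |\hat B|<2\varepsilon\}\ .
\]
For $\rho\in\mathcal{O}'$, the contraction principle gives a unique zero $z(\rho)=(a(\rho),b(\rho))$ of $G_{\rho}$ in the disc, with $|z(\rho)|\leq4|G_{\rho}(0)|$. The inequality $|z(\rho)-z(\tilde\rho)|\leq4|(G_{\tilde\rho}-G_{\rho})(z(\rho))|$ shows that $z$ is weak$^{\ast}$-continuous and norm-Lipschitz. Implicit differentiation gives
\[
\D z(\rho)=-G_{\rho}'(z)^{-1}(\beta_{z}A,-\beta_{z}B)\ ,\qquad z=z(\rho)\ .
\]
This is bounded, weak$^{\ast}$-to-norm continuous and norm-Lipschitz. The same holds for the derivatives of
\[
q\doteq-a\ ,\qquad p\doteq\hat B\ ,\qquad c(\rho)\doteq\rho(\beta_{z(\rho)}Z)\ .
\]

In general, $\{f,g\}(\rho)$ is the derivative of $g$ along $\rho\circ\Ad e^{ir\D f(\rho)}$ at $r=0$. Along $\rho\circ\Ad e^{irB}$, the zero becomes $z(\rho)-(r,0)$ and $c$ is constant. So $\{p,q\}=1$ and $\{p,c\}=0$. Since $\beta_{a,b}A=\beta_{a,0}A$, the derivative $\D q(\rho)$ is a multiple of $Y\doteq\beta_{a(\rho),0}A$. Along $\rho\circ\Ad e^{irY}$, the zero becomes $z(\rho)-(0,r)$ and $c$ is again constant. So $\{q,c\}=0$.

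Take $\varepsilon$ so small that $|c-\hat Z|<1/10$ on $\mathcal{O}'$, and take $\delta$ with $(1+\Vert Z\Vert)\delta<\varepsilon$. Note that $|\rho(A)|=|\rho(A-\beta_{a(\rho),0}A)|\leq\Vert Z\Vert\,|q(\rho)|$. Hence every $\rho\in\overline{\mathcal{O}}$ with $\mathbf{f}(\rho)\in\Delta$ lies in $\mathcal{O}$, and $\Sigma$ is compact. To define $q$ and $c$ on all of $E$, multiply them by a smooth function of $(\hat A,\hat B,\hat Z)$ that equals $1$ on $\overline{\mathcal{O}}$ and is supported in $\mathcal{O}'$.
\end{proof}

\begin{lemma}[Lifting the planar flows]\label{lift}\nl
With $K$ from Proposition \ref{planar}, put $h(t;\rho)\doteq K(t;\mathbf{f}(\rho))$ for $\rho\in\mathcal{O}$, and $h(t;\rho)\doteq0$ for $\rho\notin\Sigma$. Then $h\in\fH_{\omega}$, and $h$ has a continuum of flows with the cocycle property.
\end{lemma}

\begin{proof}
The two formulas are given on open sets that cover $E$, and they agree on the overlap. So $h\in\fH$. The bound defining $\fH_{\omega}$ holds when both states lie in $\mathcal{O}$, or both lie outside $\Sigma$. It holds in the remaining case because the disjoint weak$^{\ast}$-compact sets $\Sigma$ and $E\setminus\mathcal{O}$ have positive norm distance.

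Fix an isotopy $\psi$ of Proposition \ref{planar}. For $s\in\R$ and $\rho\in\mathcal{O}$, put
\[
w(t)\doteq\psi_{t}\psi_{s}^{-1}(\mathbf{f}(\rho))\ ,\qquad h_{s,\rho}(t)\doteq\nabla K(t;w(t))\cdot\mathbf{f}\ .
\]
For $\rho\notin\Sigma$, put $h_{s,\rho}\doteq0$. These definitions are again consistent, and $(s,\rho)\mapsto h_{s,\rho}\in\fH$ is continuous. Each $h_{s,\rho}$ has a norm-Lipschitz derivative, so it belongs to $\fW$. By Lemma \ref{stable},
\[
\varpi(s,t)(\rho)\doteq\varpi^{h_{s,\rho}}(s,t)(\rho)
\]
is jointly continuous. Write $\xi(t)\doteq\varpi(s,t)(\rho)$.

If $\rho\notin\Sigma$, then $\xi$ is a constant trajectory of $h$. Let $\rho\in\Sigma$, so that $w(t)\in\Delta$ for all $t$. The set of times with $\xi(t)\in\Sigma$ and $\mathbf{f}(\xi(t))=w(t)$ is closed and contains $s$. It is also open: near such a time $\xi$ stays in $\mathcal{O}$, where (\ref{can}) and (\ref{ode}) give $\partial_{t}\mathbf{f}(\xi(t))=\dot w(t)$. So this set is $\R$. It follows that $\D h_{s,\rho}(t;\xi(t))=\D h(t;\xi(t))$, and $\xi$ is a trajectory of $h$.

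In both cases $h_{r,\xi(r)}=h_{s,\rho}$ for all $r$. This gives the cocycle property, so each $\varpi(s,t)$ is a homeomorphism with inverse $\varpi(t,s)$. Thus $\varpi$ is a flow of $h$. Since $\mathbf{f}(\varpi(0,T)(\rho_{0}))=\psi_{T}(0,0,1)$, we obtain a continuum of distinct flows.
\end{proof}

\section{Appendix: The Peano Snake\label{app}}

The construction below is that of Alberti, Crippa and Mazzucato \cite{ACM}. We give the details because Lemma \ref{snake} (ii) requires the flow to be known on a whole strip.\medskip

\begin{proof}[Proof of Lemma \ref{snake}]
\underline{Step 1: Model arcs.} A \emph{tile arc} is a smooth regular embedding of $[0,1]$ into the square $[0,1]\times[-1/2,1/2]$ with three properties. It joins the midpoints of two sides and otherwise lies in the interior. It is straight and normal to the side near each end. It cuts the square into two parts of equal area.

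Fix three \emph{models}, going from the left side to the right, top and bottom sides, with unit speed near the ends. The first is $x\mapsto(x,0)$, and the other two are mirror images of each other.

Divide the square into $5\times5$ cells and start in the middle cell of the left column. With $\mathsf{r},\mathsf{l},\mathsf{u},\mathsf{d}$ denoting moves right, left, up and down, the words
\[
\mathsf{d^{2}\,r\,u^{3}\,l\,u\,r^{2}\,d^{4}\,r^{2}\,u\,l\,u^{3}\,r\,d^{2}}\qquad\text{and}\qquad\mathsf{u^{2}\,r\,d^{3}\,l\,d\,r^{4}\,u^{4}\,l\,d^{3}\,l\,u^{3}}
\]
visit each cell once. They end in the middle of the right column and of the top row, respectively. The mirror image of the second word ends in the bottom row.

For a model $\gamma$, follow the corresponding word and place in each cell the rotated and rescaled model with the required entry and exit sides. Run through each copy in a parameter interval of length $1/25$. This gives an arc $\gamma^{\sharp}$ with the same ends as $\gamma$ and speed $5$ near them. It halves each cell, so it is a tile arc.\medskip

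\noindent\underline{Step 2: Deformation.} There is a smooth family of tile arcs $\gamma_{\theta}$, $\theta\in[0,1]$, from $\gamma$ to $\gamma^{\sharp}$, with speed $5^{\theta}$ near the ends.

Indeed, two arcs crossing a disc that coincide near their ends are isotopic. So there is a smooth isotopy $F_{\theta}$, compactly supported in the open square, with $F_{1}(\gamma)=\gamma^{\sharp}$ as sets. To correct the areas, identify the open square smoothly with $(0,1)\times(-1,1)$, so that $\gamma$ becomes the horizontal axis. Let $\varphi_{r}$ be the flow of $\beta\partial_{y}$, where $\beta\geq0$ is smooth, compactly supported, and positive on a large rectangle. The area below $F_{\theta}\varphi_{r}(\gamma)$ has a positive derivative in $r$. If the rectangle is large enough, this area crosses the value $1/2$ for every $\theta$. It does so at a unique $r(\theta)$, which is smooth and satisfies $r(0)=r(1)=0$. It remains to reparametrize the arcs $F_{\theta}\varphi_{r(\theta)}(\gamma)$.

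Let $\Gamma_{0}$ be the straight model. Suppose that $\Gamma_{k}$ is a chain of $25^{k}$ copies of models, one in each cell of side $5^{-k}$. Replace each $\gamma$ by $\gamma_{\theta}$ to get $\Gamma_{k,\theta}$, and put $\Gamma_{k+1}\doteq\Gamma_{k,1}$.\medskip

\noindent\underline{Step 3: Strips.} For an arc $\Gamma$ with left unit normal $\nu$ and curvature $\kappa$, put $\Psi[\Gamma](x,y)\doteq\Gamma(x)+\alpha\nu(x)$, where $\alpha$ is the small root of
\[
|\Gamma'(x)|\big(\alpha-\kappa(x)\alpha^{2}/2\big)=y\ .
\]
This map has Jacobian $1$. For small $\varepsilon$, all the maps $\Psi[\gamma_{\theta}]$ embed $[0,1]\times[-2\varepsilon,2\varepsilon]$ into the square, and meet its boundary only at $x=0,1$. On the $j$-th parameter interval, $0\leq j<25^{k}$, scaling gives
\begin{equation}
\Psi[\Gamma_{k,\theta}](x,y)=5^{-k}\,\Psi[\gamma_{\theta}](25^{k}x-j,\,y)
\label{scale}
\end{equation}
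up to a rigid motion, where $\gamma$ is the model used in that cell.\medskip

\noindent\underline{Step 4: Hamiltonians.} The field $\partial_{\theta}\Psi[\gamma_{\theta}]\circ\Psi[\gamma_{\theta}]^{-1}$ is divergence-free on a simply connected strip, so it has a Hamiltonian. Near each end, use positively oriented orthonormal coordinates $(X,Y)$ centered at the endpoint, with $X$ in the direction of travel. There the field is $(\log5)(X,-Y)$, and the Hamiltonian is $(\log5)XY$ plus a constant. The two constants differ by the flux through $\gamma_{\theta}$. This flux vanishes, because the area on each side does not depend on $\theta$. So both constants can be taken to be zero.

Multiply this Hamiltonian by $\chi(y)$, where $\chi$ is smooth, supported in $(-2\varepsilon,2\varepsilon)$ and equal to $1$ on $[-\varepsilon,\varepsilon]$. We get a smooth function $H^{\gamma}(\theta,\cdot)$ on the square. It equals $(\log5)XY\chi(5^{\theta}Y)$ near the entry and exit sides, and it vanishes near the other two.

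Place the matching rotated and translated copy of $25^{-k}H^{\gamma}(\theta,5^{k}\,\cdot)$ in each cell of $\Gamma_{k}$. These copies glue smoothly. At the two ends of $\Gamma_{k}$, continue the same formula outside the square and cut it off at the scale $5^{-k}$. This defines $H_{k}$, and (i) holds with $Q\doteq(-2,3)\times(-2,2)$. On $S\doteq(0,1)\times(-\varepsilon,\varepsilon)$ we have $\Phi_{k}=\Psi[\Gamma_{k}]$, so (ii) follows from (\ref{scale}) at $\theta=0$.
\end{proof}

\end{document}
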